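\documentclass[11pt]{amsart}

\usepackage{parskip}
\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\st}{\mathrm{st}}

\title[Lefschetz-Bott fibrations on line bundles]{A short construction of Lefschetz-Bott fibrations on line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oba's theorem that the negative line bundle over a polarized symplectic manifold carries a symplectic Lefschetz-Bott fibration.
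The fibration is the pairing with a pseudoholomorphic section of the dual bundle, and it is pseudoholomorphic on the whole total space.
\end{abstract}

\maketitle

\section{Introduction}

Lefschetz fibrations turn questions about Stein fillings of contact manifolds into questions about products of Dehn twists, and by work of Giroux and Pardon \cite{GP} every Stein domain carries one after a deformation.
To reach more general fillings, it is useful to allow critical sets of positive dimension.
This leads to the \textit{symplectic Lefschetz-Bott fibrations} of Perutz \cite{Per} (see Definition \ref{def: LB}).
Oba \cite{Oba} used them to produce strong symplectic fillings, starting from the following existence theorem.
Our aim is to give it a simpler proof.

\begin{theorem}[{Oba \cite[Theorem 1.1]{Oba}}]\label{thm: main}
Let $H$ be a symplectic hypersurface in a closed symplectic manifold $(M,\omega)$ such that $\PD[H]\in H^{2}(M;\Z)$ is an integral lift of $[\omega/2\pi]$.
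Then the complex line bundle $L\to M$ with $c_{1}(L)=-\PD[H]$ admits a symplectic Lefschetz-Bott fibration $\pi:(L,\Omega)\to\C$.
\end{theorem}

Here a symplectic hypersurface is a closed symplectic submanifold of real codimension $2$, with its symplectic orientation.
In \cite{Oba} the lift $\PD[H]$ is again denoted by $[\omega/2\pi]$, so the condition on $L$ reads $c_{1}(L)=-[\omega/2\pi]$.
By Donaldson \cite{Do}, every closed integral symplectic manifold contains such an $H$ once $\omega$ is replaced by a large multiple.

As in \cite{Oba}, our fibration has critical set $H$ and regular fibers diffeomorphic to $M\setminus H$, and $\Omega$ is symplectomorphic to the standard form on $L$ (Proposition \ref{prop: standard}).
In addition, $\pi$ is holomorphic for an $\Omega$-compatible almost complex structure defined on all of $L$, and not only near the critical set.

Oba's proof starts from a connection on $L$ whose curvature form is $-\omega$.
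It uses a lemma of Diogo and Lisi \cite{DL} to normalize a primitive of $\omega$ near $H$, and glues two symplectic line bundles.
The symplectic form is then modified near the critical set, which calls for a computation of its top power and a Moser argument.
The almost complex structure is constructed afterwards, and a separate computation is needed to see that the fibers are symplectic.

We avoid these steps by asking only that the curvature of $L^{*}$ be \emph{semipositive}.
The connection can then be flat away from $H$, and a single formula, (\ref{eqn: connection}) below, defines it.
For this connection the section $s$ of $L^{*}$ cutting out $H$ is pseudoholomorphic everywhere.
So we may set $\pi(v)=\langle s,v\rangle$ and argue as if $M$ were K\"ahler: the fibers are symplectic because they are almost complex.
Apart from basic facts about line bundles and compatible almost complex structures, the only input is the symplectic neighborhood theorem.

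Several ingredients are borrowed.
As a smooth map, $\pi$ is essentially that of \cite{Oba}; see Gay and Mark \cite{GM} for disk bundles over surfaces, and \cite[Appendix A]{Oba2} for holomorphic line bundles.
The local model $(z,w)\mapsto zw$ on the sum of a line bundle and its dual, as well as the device of cutting off a connection form, appear in the symplectic sum construction of Ionel and Parker \cite[Section 2]{IP}.
The line bundle and section attached to a symplectic hypersurface are standard \cite[Section 2.2]{FMZ}, and our curvature form is the usual Thom form \cite[\S 6]{BT}.
Truncating $\log|s|$ to obtain a semipositive metric is a familiar trick in complex geometry.
What we add is the observation that these pieces together give all the axioms of a Lefschetz-Bott fibration with no further correction.

The plan is as follows.
Section \ref{section: bundles} fixes conventions on line bundles and constructs the section $s$.
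In Section \ref{section: LB} we recall the definition of a Lefschetz-Bott fibration, prove Theorem \ref{thm: main}, and finally compare $\Omega$ with the standard form.

\section{Line bundles}\label{section: bundles}

\subsection{Connections and associated $2$-forms}\label{section: connections}

Let $p:E\to B$ be a Hermitian line bundle with a unitary connection $\nabla$.
We omit pull-backs of forms by bundle projections from the notation.
The \textit{curvature form} of $\nabla$ is the real $2$-form $\sigma$ with $\nabla^{2}=-i\sigma$; it represents $2\pi c_{1}(E)$.
The other unitary connections are $\nabla+i\beta$ with $\beta$ a real $1$-form, and they have curvature forms $\sigma-d\beta$.
In particular, every closed form representing $2\pi c_{1}(E)$ is a curvature form.

The connection splits each tangent space into horizontal and vertical parts,
$$
T_{v}E=T_{p(v)}B\oplus E_{p(v)},
$$
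and the symbol $\oplus$ for $2$-forms and almost complex structures refers to this splitting.
We write $\omega_{\st}=i\,dw\wedge d\bar w$ for the area form of a fiber with unitary coordinate $w$.

In a local unit frame $e$ with $\nabla e=ia\otimes e$, write $v=we$.
The vertical projection is given by the $1$-form $\gamma=dw+iwa$, and off the zero-section
\begin{equation}\label{eqn: theta}
\gamma/w=d\log|v|+i\theta, \qquad \text{where } \theta=d\arg w+a.
\end{equation}
The \textit{connection form} $\theta$ does not depend on $e$, and $|v|^{2}\theta=\mathrm{Im}(\bar w\gamma)$ is smooth on all of $E$.
We have
\begin{equation}\label{eqn: dtheta}
d\theta=-\sigma, \qquad d|v|^{2}\wedge\theta=i\gamma\wedge\bar\gamma=0\oplus\omega_{\st}.
\end{equation}
Hence a symplectic form $\omega_{B}$ on $B$ gives the closed $2$-form
\begin{equation}\label{eqn: coupling}
\omega_{B}+d(|v|^{2}\theta)=(\omega_{B}-|v|^{2}\sigma)\oplus\omega_{\st}
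\end{equation}
on $E$.
Likewise, an almost complex structure $I_{B}$ on $B$ gives the almost complex structure $I_{B}\oplus i$ on $E$.
With respect to it $\gamma$ is complex linear, and therefore so is the $1$-form (\ref{eqn: theta}).

\subsection{Neighborhoods of symplectic hypersurfaces}\label{section: neighborhood}

Let $(M,\omega)$ and $H$ be as in Theorem \ref{thm: main}, and set $\omega_{H}=\omega|_{TH}$.
Let $q:N\to H$ be the symplectic normal bundle, regarded as a Hermitian line bundle with $\omega|_{N}=\omega_{\st}$.
Since $c_{1}(N)=\PD[H]|_{H}$ is a lift of $[\omega_{H}/2\pi]$, we can choose a unitary connection on $N$ with curvature form $\omega_{H}$.
From now on $\theta$ denotes its connection form, and $t=|z|^{2}$ for $z\in N$.
The form (\ref{eqn: coupling}) on $N$ is $(1-t)\omega_{H}\oplus\omega_{\st}$.

The symplectic neighborhood theorem \cite[Theorem 3.4.10]{MS} states that a symplectomorphism between compact symplectic submanifolds which is covered by an isomorphism of their symplectic normal bundles extends to a symplectomorphism between neighborhoods.
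We apply it to $H\subset M$ and the zero-section of $N$.
For some $0<\delta<1$, it identifies an open neighborhood of $H$ in $M$ with $U=\{t<\delta\}\subset N$ in such a way that
\begin{equation}\label{eqn: omega}
\omega=(1-t)\omega_{H}\oplus\omega_{\st} \quad \text{on } U.
\end{equation}
Choose an $\omega_{H}$-compatible almost complex structure $I_{H}$ on $H$.
By (\ref{eqn: omega}), $I_{H}\oplus i$ is compatible with $\omega$ on $U$.
The compatible complex structures at a point form a contractible space, so after decreasing $\delta$ we can extend $I_{H}\oplus i$ from $U$ to an $\omega$-compatible almost complex structure $I$ on $M$.
We also fix $\epsilon$ with $0<2\epsilon<\delta$ and set $U_{\epsilon}=\{t<\epsilon\}$.

\subsection{The line bundle of a symplectic hypersurface}

Glue $q^{*}N\to U$ to the trivial line bundle over $M\setminus H$ by identifying the tautological section $z\mapsto z$ with the constant section $1$ over $U\setminus H$.
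This gives a line bundle $K\to M$ with a section $s$ whose zero set is $H$.
Along $H$ the derivative of $s$ in the normal direction is the identity of $N$, so $c_{1}(K)=\PD[H]$.

\begin{lemma}\label{lemma: section}
The bundle $K$ has a Hermitian metric and a unitary connection $\nabla$, with curvature form $\sigma$, such that:
\begin{enumerate}
\item[(a)] over $U_{\epsilon}$, the metric and the connection are pulled back from $N$;
\item[(b)] $\nabla s:(TM,I)\to K$ is complex linear;
\item[(c)] $\omega+c\sigma$ is compatible with $I$ for every constant $c\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth non-increasing function $\kappa:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\epsilon]$ and to $0$ on $[2\epsilon,\infty)$.
Over $U\setminus H$, where $s$ is a frame, define
\begin{equation}\label{eqn: connection}
\nabla s=\kappa(t)\bigl(\tfrac12\, d\log t+i\theta\bigr)\otimes s,
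\qquad
|s|^{2}=\epsilon\exp\int_{\epsilon}^{t}\frac{\kappa(r)}{r}\,dr.
\end{equation}
For $t\geq2\epsilon$ these say that $\nabla s=0$ and that $|s|$ is constant, and we extend both over $M\setminus U$ accordingly.
The connection is unitary because the real part of $\nabla s/s$ is $\frac12\kappa(t)\,d\log t=d\log|s|$.

For $t\leq\epsilon$ we have $|s|^{2}=t$.
Moreover, writing $s=we$ in a local unit frame $e$ of $N$, we get $\nabla s=\gamma\otimes e$ from (\ref{eqn: theta}), which is the formula for the pull-back connection.
Thus the metric and the connection extend over $H$ and satisfy (a).

The $1$-form $\frac12 d\log t+i\theta$ is complex linear by Section \ref{section: connections}.
This gives (b) on $M\setminus H$, and hence on $M$ by continuity.

Outside $U$ we have $\sigma=0$.
On $U\setminus H$, equations (\ref{eqn: connection}) and (\ref{eqn: dtheta}) give $\sigma=-d(\kappa(t)\theta)=\kappa\omega_{H}-\kappa'\,dt\wedge\theta$.
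So, by continuity,
\begin{equation}\label{eqn: sigma}
\sigma=\kappa\omega_{H}\oplus(-\kappa')\omega_{\st} \quad\text{on } U.
\end{equation}
Since $\kappa\geq0$ and $-\kappa'\geq0$, adding $c$ times (\ref{eqn: sigma}) to (\ref{eqn: omega}) proves (c).
\end{proof}

\section{Lefschetz-Bott fibrations}\label{section: LB}

\subsection{Preliminaries}

We use the definition of \cite[Section 3.2]{Oba}, which follows \cite{Per, WW}.

\begin{definition}\label{def: LB}
Let $E$ be an open manifold of even dimension, $\Omega$ a closed $2$-form on $E$, and $\pi:E\to\C$ a smooth surjection with critical set $\Crit(\pi)$.
Let $J$ be an almost complex structure on a neighborhood $\mathcal U$ of $\Crit(\pi)$, and $j$ a positively oriented complex structure on a neighborhood $\mathcal V$ of the critical values.
We call $(E,\pi,\Omega,J,j)$ a \textit{symplectic Lefschetz-Bott fibration} if:
\begin{enumerate}
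\item[(i)] $\pi:\mathcal U\to\mathcal V$ is $(J,j)$-holomorphic;
\item[(ii)] $\Crit(\pi)$ is a smooth submanifold with finitely many components;
\item[(iii)] the complex Hessian of $\pi$ in the normal directions is non-degenerate along $\Crit(\pi)$;
\item[(iv)] on $\mathcal U$, the form $\Omega$ is non-degenerate, compatible with $J$, and \textit{normally K\"ahler} near $\Crit(\pi)$;
\item[(v)] $\Omega$ is non-degenerate on $\ker d\pi$ at every point.
\end{enumerate}
Normally K\"ahler means that the almost complex submanifold $\Crit(\pi)$ has a tubular neighborhood foliated by $J$-invariant normal slices $D_{x}$, $x\in\Crit(\pi)$, on each of which $J$ is integrable and $\Omega$ is K\"ahler.
\end{definition}

\subsection{Fibrations on line bundles}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Complex line bundles are classified by $c_{1}$, so we may take $p:L\to M$ to be the dual of $K$.
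Give it the metric and the connection dual to those of Lemma \ref{lemma: section}.
The curvature form is then $-\sigma$; let $\theta_{L}$ be the connection form.
Define
$$
\pi(v)=\langle s(p(v)),v\rangle,\qquad
\Omega=\omega+d(|v|^{2}\theta_{L}),\qquad
J=I\oplus i.
$$
We take $\mathcal U=L$ and $\mathcal V=\C$, with the standard complex structure $j$.
Since $s$ vanishes only on $H$, the map $(p,\pi)$ is a diffeomorphism from $L|_{M\setminus H}$ to $(M\setminus H)\times\C$.
In particular, $\pi$ is surjective and $\pi^{-1}(\zeta)\cong M\setminus H$ for $\zeta\neq0$.

By (\ref{eqn: coupling}) we have $\Omega=(\omega+|v|^{2}\sigma)\oplus\omega_{\st}$.
So, by Lemma \ref{lemma: section}(c), $\Omega$ is symplectic and compatible with $J$ on all of $L$.
For $(\xi,u)\in T_{p(v)}M\oplus L_{p(v)}=T_{v}L$, the Leibniz rule gives
\begin{equation}\label{eqn: dpi}
d\pi_{v}(\xi,u)=\langle\nabla_{\xi}s,v\rangle+\langle s,u\rangle .
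\end{equation}
This is complex linear by Lemma \ref{lemma: section}(b), which proves (i).
It follows that $\ker d\pi_{v}$ is $J$-invariant, and (v) holds because $\Omega(\cdot,J\cdot)$ is positive definite.

A complex linear functional is either onto or zero.
The functional (\ref{eqn: dpi}) is zero exactly when $s(p(v))=0$ and $\langle\nabla s,v\rangle=0$.
As $\nabla s\neq0$ along $H$, this means that $p(v)\in H$ and $v=0$.
Thus $\Crit(\pi)$ is the copy of $H$ in the zero-section.
It is a compact almost complex submanifold, and (ii) holds.

Finally, $L=q^{*}N^{*}$ over $U_{\epsilon}$.
Hence $L|_{U_{\epsilon}}$ is a tubular neighborhood of $\Crit(\pi)$ with normal slices
$$
D_{x}=\Delta_{x}\times N_{x}^{*},\qquad \Delta_{x}=\{z\in N_{x}\mid |z|^{2}<\epsilon\},\qquad x\in H.
$$
By Lemma \ref{lemma: section}(a), the metric and the connection of $L$ over $\Delta_{x}$ are the product ones.
On the disk $\Delta_{x}$ we have $I=i$, $\omega=\omega_{\st}$ and $\sigma=0$.
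Therefore $D_{x}$ is $J$-invariant, and in dual unitary coordinates $z$ on $N_{x}$ and $w$ on $N_{x}^{*}$,
$$
J|_{D_{x}}=i\oplus i,\qquad
\Omega|_{D_{x}}=i\,dz\wedge d\bar z+i\,dw\wedge d\bar w,\qquad
\pi|_{D_{x}}=zw.
$$
The first two equalities complete the proof of (iv), and the last one proves (iii).
\end{proof}

\begin{remark}
The assumption on $[\omega/2\pi]$ was used only to choose the connection on $N$.
It is enough that $N$ have a unitary connection whose curvature form $\sigma_{N}$ is $I_{H}$-invariant and satisfies $\sigma_{N}(\xi,I_{H}\xi)\geq0$ for all $\xi$, where $I_{H}$ is some $\omega_{H}$-compatible almost complex structure.
Indeed, (\ref{eqn: omega}) and (\ref{eqn: sigma}) then become $(\omega_{H}-t\sigma_{N})\oplus\omega_{\st}$ and $\kappa\sigma_{N}\oplus(-\kappa')\omega_{\st}$, and for small $\delta$ the rest of the argument is unchanged.
For example, the conclusion of Theorem \ref{thm: main} holds whenever $N$ is trivial, even if $\omega$ is not integral.
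\end{remark}

\subsection{Comparison with the standard symplectic form}

Definition \ref{def: LB} leaves the choice of $\Omega$ free, so the proof of Theorem \ref{thm: main} is complete.
We now check that our choice loses nothing compared with \cite{Oba}.
There $L$ carries, up to symplectomorphism, the \textit{standard form}
$$
\Omega_{1}=d\bigl((1+|v|^{2})\alpha\bigr)=\omega+d(|v|^{2}\alpha),
$$
where $\alpha$ is the connection form of a unitary connection with curvature form $-\omega$.
Any two Hermitian metrics on $L$ differ by a fiberwise rescaling, so we may use the metric chosen above.

\begin{proposition}\label{prop: standard}
For every such $\alpha$, there is a symplectomorphism $(L,\Omega)\to(L,\Omega_{1})$ that preserves $|v|$ and fixes the zero-section pointwise.
Consequently, Theorem \ref{thm: main} also holds with the standard form.
\end{proposition}

\begin{proof}
Write $\alpha=\theta_{L}+\beta$, where $\beta$ is a real $1$-form on $M$.
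For $\tau\in[0,1]$, the unitary connection with connection form $\theta_{L}+\tau\beta$ has curvature form $-(1-\tau)\sigma-\tau\omega$.
In the splitting of $TL$ given by this connection, (\ref{eqn: coupling}) reads
$$
\Omega_{\tau}:=\Omega+\tau\,d(|v|^{2}\beta)
=\bigl((1+\tau|v|^{2})\omega+(1-\tau)|v|^{2}\sigma\bigr)\oplus\omega_{\st}.
$$
This form is symplectic by Lemma \ref{lemma: section}(c).
Following Moser, define $X_{\tau}$ by $\iota_{X_{\tau}}\Omega_{\tau}=-|v|^{2}\beta$.
The right-hand side vanishes on vertical vectors, so $X_{\tau}$ is horizontal.
It is therefore tangent to the level sets of $|v|$, which are compact, and it vanishes on the zero-section.
Hence its flow $\phi_{\tau}$ exists for all $\tau\in[0,1]$, and
$$
\frac{d}{d\tau}\phi_{\tau}^{*}\Omega_{\tau}
=\phi_{\tau}^{*}\,d\bigl(\iota_{X_{\tau}}\Omega_{\tau}+|v|^{2}\beta\bigr)=0.
$$
Thus $\phi_{1}$ is the required symplectomorphism, and $(L,\pi\circ\phi_{1}^{-1},\Omega_{1},(\phi_{1})_{*}J,j)$ is a symplectic Lefschetz-Bott fibration.
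\end{proof}

\end{document}
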